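\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\id}{\mathrm{Id}}

\title[Pluriclosed flow on Calabi--Yau fibrations]{Long-time existence of pluriclosed flow\\ on Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

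\begin{abstract}
Let $M$ be a compact complex manifold on which $-c_1(M)$ is, in de Rham cohomology, the pullback of a K\"ahler class under a holomorphic map $p$. A conjecture of Streets and Tian predicts that pluriclosed flow on $M$ exists for all positive time. We prove this for every initial metric when $p$ is a submersion with K\"ahler fibres. The manifold $M$ need not be K\"ahler, and no curvature sign, symmetry or canonical metric is assumed. For arbitrary $p$, and hence on every manifold with $c_1(M)=0$, we show that a finite-time singularity produces a positive pluriharmonic current on a fibre which is not closed. We deduce the conjecture for maps whose fibres have dimension at most one, and for tangent bundles that are numerically flat up to exact forms. The proofs add the energy of a primitive one-form to generalized scalar curvature and use a Hardy inequality for the initial metric.
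\end{abstract}

\maketitle

\section{Introduction}

Pluriclosed flow deforms a Hermitian metric $g$ whose fundamental form satisfies $\partial\bar\partial\omega=0$. On a compact connected complex manifold $M$ of dimension $n$ it is the equation
\begin{equation}\label{eq:flow}
 \dot g=-S+Q,\qquad
 S_{i\bar j}=\sum_kR_{k\bar ki\bar j},\qquad
 Q_{i\bar j}=\sum_{k,l}T_{ik\bar l}\overline{T_{jk\bar l}},
\end{equation}
where $R$ and $T$ are the curvature and torsion of the Chern connection in a unitary frame. It was introduced by Streets and Tian~\cite{ST10}. It agrees with K\"ahler--Ricci flow on K\"ahler metrics, and with generalized Ricci flow up to diffeomorphisms and the scale of time~\cite{ST13}. We study its maximal existence time on non-K\"ahler manifolds, for arbitrary initial data.

Let $\rho$ be the Chern--Ricci form of the initial metric $g_0$. Streets and Tian conjectured that the solution exists as long as the Aeppli class $[\omega_0]-t[\rho]$ contains a metric~\cite[Conjecture~5.2]{ST13}. For K\"ahler initial data this is the theorem of Tian and Zhang~\cite{TZ}. In particular, every solution should be immortal when $-c_1(M)$ has a semipositive representative of type $(1,1)$.

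Streets proved immortality on manifolds admitting a Hermitian metric of nonpositive bisectional curvature~\cite{St16}. Garcia-Fernandez, Jordan and Streets proved it in the torsion class of a Bismut-flat metric and on minimal non-K\"ahler surfaces of nonnegative Kodaira dimension~\cite{GJS}. Streets and Wang treated Oeljeklaus--Toma manifolds~\cite{SW}. Fusi, Stanfield and Vezzoni treated nilmanifolds, several classes of solvmanifolds, and principal torus bundles with parallel curvature forms over nonpositively curved K\"ahler manifolds~\cite{FSV}. They also raised the question of torus bundles over general K\"ahler manifolds. Most recently, Streets established the full conjecture when $M$ itself is K\"ahler~\cite{St26}. These results rely either on a background with special curvature or on a background without torsion. We work in a setting where neither need exist.

Our standing hypothesis is the following.
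\begin{equation}\label{eq:H}\tag{H}
 \begin{minipage}{0.85\linewidth}
 There is a holomorphic map $p\colon M\to X$ to a compact K\"ahler manifold $(X,\omega_X)$ such that $\chi=p^*\omega_X$ represents $-2\pi c_1(M)$ in $H^2(M,\mathbb R)$.
 \end{minipage}
\end{equation}
It holds when the canonical bundle is semiample. It also holds, with $X$ a point, when $c_1(M)=0$ in real cohomology. Since it concerns de Rham classes, it allows the canonical bundle to be twisted by a topologically trivial line bundle. Under \eqref{eq:H} the metric $\omega_0+t\chi$ lies in the class $[\omega_0]-t[\rho]$, so the conjecture predicts immortality. If $p$ is a submersion with K\"ahler fibres, these fibres have vanishing real first Chern class. Our first result proves the conjecture for all such Calabi--Yau fibrations.

\begin{maintheorem}\label{thm:A}
Assume \eqref{eq:H}, and suppose that $p$ is a submersion whose fibres admit K\"ahler metrics. Then for every pluriclosed metric $g_0$ the solution of \eqref{eq:flow} exists for all $t\geq0$.
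\end{maintheorem}

The fibres need not be tori, the fibration need not be locally trivial, and the base may contain rational curves. When $X$ is a point, or when $p$ is the identity, we recover the long-time existence part of the Calabi--Yau and Aubin--Yau theorems in~\cite{St26}, with a proof by the maximum principle. Corollary~\ref{cor:bundles} applies Theorem~\ref{thm:A} to the question of~\cite{FSV}.

The next result concerns every manifold satisfying \eqref{eq:H}. We regard a current of bidimension $(1,1)$ as a functional on real $(1,1)$-forms. It is \emph{pluriharmonic} if it vanishes on $\ii\partial\bar\partial F$ for all functions $F$.

\begin{maintheorem}\label{thm:B}
Assume \eqref{eq:H}, and suppose that a solution of \eqref{eq:flow} has finite maximal time $t_*$. Then there is a positive pluriharmonic current $\Theta$ that vanishes on $\chi$ and on all $d$-exact $(1,1)$-forms and satisfies
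\begin{equation}\label{eq:vanishing}
 \Theta(\omega_0)=1,\qquad \Theta(\omega_r)\leq C(t_*-r)^2\quad(0\leq r<t_*).
\end{equation}
This current is not closed. Moreover, some fibre of $p$ supports a positive pluriharmonic current of bidimension $(1,1)$ that is not closed.
\end{maintheorem}

By \eqref{eq:vanishing}, the smallest eigenvalue of $g_r$ relative to $g_0$ would have to vanish at least quadratically. Theorem~\ref{thm:B} and its proof give two more cases of the conjecture, in which singular or non-K\"ahler fibres are allowed.

\begin{maintheorem}\label{thm:C}
Assume \eqref{eq:H}. Every solution of \eqref{eq:flow} on $M$ exists for all $t\geq0$ in each of the following cases.
\begin{enumerate}
\item All fibres of $p$ have dimension at most one.
\item Fix a Hermitian form $\omega_1$. For every $\varepsilon>0$ there are a Hermitian metric $h$ on $T^{1,0}M$, a constant $A$ and a $d$-exact real $(1,1)$-form $\eta$ such that $\vartheta=A\chi+\eta+\varepsilon\omega_1$ satisfies
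\[
 -\vartheta(Z,\bar Z)\,\id\leq R^h(Z,\bar Z)\leq\vartheta(Z,\bar Z)\,\id\qquad(Z\in T^{1,0}M).
\]
\end{enumerate}
\end{maintheorem}

We do not prove the conjecture in general. Even for $c_1(M)=0$, we do not exclude the currents of Theorem~\ref{thm:B} outside the cases above, and we make no claim about convergence.

The method resembles an idea of Chen, Yu, Chen and Ni~\cite{CYCN}. For left-invariant generalized Ricci flow, they attach to each translation field a primitive one-form of the contracted torsion. The resulting energy dissipates as a sum of squares and controls degenerations that generalized scalar curvature does not detect. We have no symmetry, so we attach primitives to cohomological relations instead and transport them by a heat equation. When the energy of such a primitive is added to generalized scalar curvature, the two dissipations merge into one square (Proposition~\ref{prop:square}). This bounds the time derivative of a potential at each fixed point. For Theorem~\ref{thm:A}, the primitive compares $g$ with a form that is K\"ahler on the fibres. The primitive is not bounded a priori, but it grows only linearly in the quantity to be estimated, and a short time interval makes the resulting coefficient small. For Theorems~\ref{thm:B} and~\ref{thm:C}, a bounded primitive of the velocity gives a Hardy inequality, which we test against the conjugate heat flow.

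Several ingredients are due to others. The reduction to a one-form and a function, and the Bochner formula for that one-form, are due to Streets~\cite{St16,St26}. So is the monotonicity of weighted generalized scalar curvature~\cite{St23}, which is the basic case of Proposition~\ref{prop:square}; compare~\cite[Section~2]{St26}. The gradient estimate in Proposition~\ref{prop:bounds} is modelled on K\"ahler--Ricci flow~\cite{SoT}. Bounded primitives were used to obtain spectral inequalities by Gromov~\cite{Gr}. The entropy computation follows Perelman~\cite{Pe}, and the use of pluriharmonic currents as obstructions goes back to Harvey and Lawson~\cite{HL}.

Section~\ref{sec:prelim} sets notation and recalls the extension criterion. Section~\ref{sec:energy} proves the energy identities. Section~\ref{sec:fibres} contains the proof of Theorem~\ref{thm:A} and examples. Section~\ref{sec:hardy} proves Theorems~\ref{thm:B} and~\ref{thm:C}.

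\section{Preliminaries}\label{sec:prelim}

We identify a real $(1,1)$-form $\ii\,\eta_{j\bar k}dz^j\wedge d\bar z^k$ with the Hermitian tensor $\eta_{j\bar k}$, and write $dd^c=\ii\partial\bar\partial$. Traces, norms and the Chern connection $\nabla$ refer to the evolving metric unless another is indicated. Inner products are sums over all indices in a unitary frame and are linear in the first argument. Set $\Delta=g^{j\bar k}\nabla_j\nabla_{\bar k}$ and $\Box=\partial_t-\Delta$. The torsion and its trace are
\[
 T_{ij\bar k}=\partial_ig_{j\bar k}-\partial_jg_{i\bar k},\qquad \tau_i=g^{j\bar k}T_{ij\bar k},
\]
so that $\partial\omega^{n-1}=\tau\wedge\omega^{n-1}$.

For a $(1,0)$-form $\xi$, let $\nabla\xi$ denote the $(1,0)$-part of its covariant derivative, and put
\begin{equation}\label{eq:operators}
\begin{gathered}
 (\nb\xi)_{j\bar k}=\partial_{\bar k}\xi_j,\qquad
 \delta\xi=\tr\nb\xi,\qquad
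 \Sigma\xi=\nb\xi+(\nb\xi)^*,\\
 (N\xi)_{j\bar k}=\sum_i\xi_i\overline{T_{ik\bar j}},\qquad
 D\xi=\nb\xi+N\xi .
\end{gathered}
\end{equation}
Here $(h^*)_{j\bar k}=\overline{h_{k\bar j}}$. The adjoint of $N$ is $(N^*h)_i=\sum_{j,k}T_{ik\bar j}h_{j\bar k}$, and $|N\xi|^2=\langle\xi\otimes\bar\xi,Q\rangle$. For a complex function $F$ one has $\delta\partial F=\Delta F$ and $\Sigma\partial F=2dd^c\re F$.

Two real pluriclosed forms have the same Aeppli class precisely when they differ by some $\Sigma\xi$. A $d$-exact real $(1,1)$-form equals $\Sigma\xi$ with $\partial\xi=0$. Indeed, if it is $d(\gamma+\bar\gamma)$ with $\gamma$ of type $(1,0)$, then $\partial\gamma=0$ and we may take $\xi=\ii\gamma$. A real current of bidimension $(1,1)$ is closed precisely when it vanishes on every $\Sigma\xi$. Finally, Stokes' theorem applied to $e^{-\psi}\xi\wedge\omega^{n-1}$ gives
\begin{equation}\label{eq:parts}
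 \int_M\delta\xi\;e^{-\psi}dV=\int_M\langle\xi,\partial\psi-\tau\rangle\,e^{-\psi}dV
\end{equation}
for every real function $\psi$.

Put $\ell=\frac12\log(\omega^n/\omega_0^n)$. For pluriclosed metrics, equation \eqref{eq:flow} has the equivalent form~\cite{ST10}
\begin{equation}\label{eq:flow2}
 \dot g=-\rho+2dd^c\ell-\Sigma\tau .
\end{equation}
Since $\tr S=\tr\rho-2\Delta\ell$, the traces of \eqref{eq:flow} and \eqref{eq:flow2} give
\begin{equation}\label{eq:traces}
 2\Box\ell=\tr Q-\tr\rho,\qquad 2\re\delta\tau=-\tr Q .
\end{equation}

We fix a solution on a finite interval $[0,t_*)$. Constants $C$ may depend on $t_*$, $g_0$ and the fixed geometric data, but not on $t<t_*$. For a fixed real $(1,1)$-form $\eta$, let $U(\eta)$ solve
\[
 \Box U(\eta)=\tr\eta,\qquad U(\eta)|_{t=0}=0 .
\]
The map $U$ is linear and preserves order. We use the functions
\begin{equation}\label{eq:potentials}
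 m=U(\omega_0),\qquad u=U(-\rho),\qquad \phi=\ell-\tfrac12u,\qquad
 \mu(t)=1+\max_{M\times[0,t]}m .
\end{equation}
By \eqref{eq:traces}, $\Box\phi=\frac12\tr Q$, so $\phi\geq0$. This is the dilaton of~\cite{St23}.

We need the parabolic Schwarz lemma; compare~\cite[Lemma~6.2]{St16}. If $q$ is a holomorphic map from $M$ to a compact Hermitian manifold and $\eta$ is the pullback of the target metric, then
\begin{equation}\label{eq:schwarz}
 \Box\tr\eta\leq-|\nabla dq|^2-\langle\eta,Q\rangle+C(\tr\eta)^2,\qquad
 |\partial\tr\eta|^2\leq\tr\eta\,|\nabla dq|^2 .
\end{equation}
This is the Bochner formula for the holomorphic section $dq$, in which the term involving $S$ cancels against the evolution of the metric.

By~\cite{GJS}, the solution determines Hermitian metrics $G_t$ on a fixed holomorphic bundle $\QQ$ of rank $2n$, which is an extension of $T^{1,0}M$ by its dual. These metrics have determinant independent of $t$ and induce $g_t$ on the quotient. They evolve by $G^{-1}\dot G=-\tr_gR^G$. Set
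\[
 \Lambda(t)=\max_{M\times[0,t]}\tr_{G_0}G\geq2 .
\]
The determinant condition gives $\Lambda^{1-2n}g_0\leq g\leq\Lambda g_0$.

\begin{proposition}[\cite{GJS,JS}]\label{prop:extension}
If a fixed Hermitian metric on $\QQ$ has curvature at least $-\vartheta\otimes\id$ in the sense of Griffiths, then $\log\Lambda(t)\leq C+\max_{M\times[0,t]}U(\vartheta)$, where $C$ depends on that metric. In particular,
\begin{equation}\label{eq:Lambda}
 \log\Lambda\leq C\mu .
\end{equation}
If $\Lambda$, or equivalently the right-hand side of the first estimate for some such metric, stays bounded on $[0,t_*)$, then the solution extends past $t_*$. Thus the solution extends whenever $m$ is bounded.
\end{proposition}

For the first assertion, if $\widetilde G$ is the fixed metric, the Bochner formula for the identity section gives $\Box\log\tr_{\widetilde G}G\leq\tr\vartheta$. The extension statement follows from the estimates for all derivatives of uniformly equivalent generalized metrics in~\cite[Theorem~1.1]{JS}, in the global form of~\cite[Section~5]{GJS}. We use it only through the implications that bounded $m$ gives bounded $\Lambda$, and that bounded $\Lambda$ gives extension.

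\section{An energy for primitives and the Ricci potential}\label{sec:energy}

We first identify the heat equation under which the length of a primitive dissipates. For a $(1,0)$-form $\xi$ set $(\partial\xi)_{ij}=\partial_i\xi_j-\partial_j\xi_i$ and
\[
 (\Div\partial\xi)_i=g^{j\bar k}\partial_{\bar k}(\partial\xi)_{ij},\qquad
 \LL\xi=\partial\delta\xi-\Div\partial\xi .
\]

\begin{lemma}\label{lem:bochner}
One has $\LL\xi=\Delta\xi-N^*\nb\xi$. If $\dot\xi=\LL\xi+\sigma$, then
\begin{equation}\label{eq:bochner}
 \Box|\xi|^2=-|\nabla\xi|^2-|D\xi|^2+2\re\langle\sigma,\xi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The skew part of the Christoffel symbols is the torsion. Hence
\[
 \nabla_i\nabla_{\bar k}\xi_j-\nabla_j\nabla_{\bar k}\xi_i
 =\partial_{\bar k}(\partial\xi)_{ij}-g^{a\bar b}T_{ij\bar b}\,\partial_{\bar k}\xi_a .
\]
Contraction with $g^{j\bar k}$ proves the first identity. Commuting one pair of derivatives, and then using \eqref{eq:flow}, gives
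\begin{align*}
 \Delta|\xi|^2&=2\re\langle\Delta\xi,\xi\rangle+|\nabla\xi|^2+|\nb\xi|^2+\langle\xi\otimes\bar\xi,S\rangle,\\
 \partial_t|\xi|^2&=2\re\langle\dot\xi,\xi\rangle+\langle\xi\otimes\bar\xi,S\rangle-|N\xi|^2 .
\end{align*}
Subtract and insert $\dot\xi-\Delta\xi=-N^*\nb\xi+\sigma$. The three terms $-|\nb\xi|^2-2\re\langle\nb\xi,N\xi\rangle-|N\xi|^2$ combine to $-|D\xi|^2$.
\end{proof}

The next statement is the mechanism behind all our estimates.

\begin{proposition}\label{prop:square}
Suppose that a $(1,0)$-form $y$ and a real function $k$ satisfy
\begin{equation}\label{eq:pair}
 \dot y=\LL y-N^*\dot g+\sigma,\qquad
 \Box k=-|\dot g|^2-2\re\langle\nb y,\dot g\rangle .
\end{equation}
Then
\begin{equation}\label{eq:square}
 \Box\bigl(k+|y|^2\bigr)=-|\nabla y|^2-|\dot g+Dy|^2+2\re\langle\sigma,y\rangle .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bochner},
\[
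 \Box|y|^2=-|\nabla y|^2-|Dy|^2-2\re\langle Ny,\dot g\rangle+2\re\langle\sigma,y\rangle .
\]
Adding $\Box k$ replaces $Ny$ by $Dy$ in the mixed term and supplies $-|\dot g|^2$.
\end{proof}

Each de Rham representative of $-2\pi c_1(M)$ produces a pair satisfying \eqref{eq:pair}. No positivity is needed at this point.

\begin{lemma}\label{lem:ricci}
Let $\chi$ be any closed real $(1,1)$-form representing $-2\pi c_1(M)$ in $H^2(M,\mathbb R)$, and let $w=U(\chi)$. There is a smooth family of $(1,0)$-forms $v$ such that
\begin{equation}\label{eq:velocity}
 \dot g=\chi+dd^cw-\Sigma v,
\end{equation}
and such that $(y,k)=(v,\dot w)$ satisfies \eqref{eq:pair} with $\sigma=0$. Consequently $\dot w+|v|^2\leq C$ and $w\leq Ct$.
\end{lemma}

\begin{proof}
\emph{The primitive.} The form $\chi+\rho$ is exact, so $\chi+\rho=\Sigma\xi_0$ with $\partial\xi_0=0$.Let $\zeta$ be the complex solution of the linear heat equation
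\[
 \dot\zeta=\Delta\zeta-\delta(\tau+\xi_0),\qquad\zeta|_{t=0}=0,
\]
and put $v=\tau+\xi_0-\partial\zeta$. Then $\dot\zeta=-\delta v$ and $\partial v=\partial\tau$. By \eqref{eq:flow2},
\[
 \dot g=\chi+dd^c(2\ell-2\re\zeta)-\Sigma v .
\]
Taking the trace and using $\tr\dot g=2\dot\ell$, we find $\Box(2\ell-2\re\zeta)=\tr\chi$. Hence $2\ell-2\re\zeta=w$, which proves \eqref{eq:velocity}.

\emph{The two evolution equations.} Equation \eqref{eq:flow2} gives $\dot T_{ij\bar k}=-\partial_{\bar k}(\partial\tau)_{ij}$. Differentiating $\tau_i=g^{j\bar k}T_{ij\bar k}$, we obtain $\dot\tau=-N^*\dot g-\Div\partial\tau$. Therefore
\[
 \dot v=\dot\tau+\partial\delta v=\LL v-N^*\dot g .
\]
Differentiating $\dot w=\tr(\chi+dd^cw)$ in time and using \eqref{eq:velocity} gives
\[
 \Box\dot w=-\langle\chi+dd^cw,\dot g\rangle=-|\dot g|^2-2\re\langle\nb v,\dot g\rangle .
\]
By \eqref{eq:square}, $\dot w+|v|^2$ is a subsolution of the heat equation. The maximum principle bounds it, and integration in time bounds $w$.
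\end{proof}

From now on we assume \eqref{eq:H}. We take $\chi=p^*\omega_X$ in Lemma~\ref{lem:ricci} and define
\begin{equation}\label{eq:a}
 a=\tfrac12\partial w-v,\qquad\text{so that}\qquad\dot g=\chi+\Sigma a .
\end{equation}

\begin{proposition}\label{prop:bounds}
On $M\times[0,t_*)$ one has
\begin{equation}\label{eq:bounds}
 0\leq w\leq C,\qquad |u|\leq C,\qquad \tr\chi+|a|+|v|\leq C .
\end{equation}
Moreover, $U(\eta)$ is bounded for every fixed $d$-exact real $(1,1)$-form $\eta$.
\end{proposition}

\begin{proof}
\emph{The potentials.} Since $\chi\geq0$, we have $w\geq0$, and Lemma~\ref{lem:ricci} gives the upper bound. If $\eta$ is exact, the same lemma applies to $\chi\pm\eta$ and gives $w\pm U(\eta)\leq C$. Thus $U(\eta)$ is bounded. Taking $\eta=\chi+\rho$ bounds $u=w-U(\eta)$.

\emph{The base directions.} Apply \eqref{eq:schwarz} to $p$. It yields $\Box\log(1+\tr\chi)\leq C\tr\chi=C\Box w$. Hence $\tr\chi\leq C$, and \eqref{eq:schwarz} becomes
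\begin{equation}\label{eq:schwarz2}
 \Box\tr\chi\leq C-|\nabla dp|^2-\langle\chi,Q\rangle,\qquad|\partial\tr\chi|\leq C|\nabla dp| .
\end{equation}
At a point write $\chi=\sum_b\theta^b\otimes\bar\theta^b$ with $(1,0)$-forms $\theta^b$. Skew-symmetry of the torsion gives $|N^*(\theta\otimes\bar\theta)|\leq|\theta|\,|N\theta|$. Therefore
\begin{equation}\label{eq:Nchi}
 |N^*\chi|^2\leq\tr\chi\,\langle\chi,Q\rangle\leq C\langle\chi,Q\rangle .
\end{equation}

\emph{The one-forms.} We have $\partial_t\partial w=\LL\partial w+\partial\tr\chi$, and hence $\dot a=\LL a+N^*\dot g+\frac12\partial\tr\chi$. Insert $\dot g=\chi+\nb a+(\nb a)^*$ into \eqref{eq:bochner}. The terms containing $\langle\nb a,Na\rangle$ cancel, and we obtain
\begin{align*}
 \Box|a|^2&=-|\nabla a|^2-|(\nb a)^*-Na|^2+\re\langle2N^*\chi+\partial\tr\chi,a\rangle,\\
 \Box|\partial w|^2&\leq2|\partial\tr\chi|\,|\partial w| .
\end{align*}
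By \eqref{eq:schwarz2} and \eqref{eq:Nchi}, the function $P=1+|a|^2+|\partial w|^2+\tr\chi$ satisfies $\Box P\leq CP$. It is therefore bounded, and so is $v=\frac12\partial w-a$.
\end{proof}

\section{Fibrations with K\"ahler fibres}\label{sec:fibres}

In this section $p$ is a submersion with K\"ahler fibres. Proposition~\ref{prop:bounds} controls the base directions. To control the fibre directions, we choose a reference form whose torsion has no purely vertical component.

\begin{lemma}\label{lem:reference}
The Aeppli class of $\omega_0$ contains a real form $\hat\omega$ whose restriction to each fibre is a K\"ahler form.
\end{lemma}

\begin{proof}
It suffices to find a form $\omega_0+\Sigma\alpha$ with this property over a neighborhood of each $x_0\in X$. Indeed, the condition on $\alpha$ is convex and involves only its restrictions to the fibres. The local forms $\alpha$ can therefore be patched by a partition of unity pulled back from $X$.

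Near $x_0$, the fibres $M_x$ carry a smooth family of K\"ahler metrics and have constant Hodge numbers. Their harmonic projections $\mathbb H_x$ and Green operators $\mathbb G_x$ for the Dolbeault Laplacian depend smoothly on $x$~\cite{KS}. Put $\omega_x=\omega_0|_{M_x}$. The form $\bar\partial\omega_x$ is $\partial$-closed and has no harmonic part, so $\bar\partial\omega_x=\partial\partial^*\mathbb G_x\bar\partial\omega_x$. The Hodge decomposition and the K\"ahler identities give
\[
 \omega_x=\mathbb H_x\omega_x+\bar\partial\bar\partial^*\mathbb G_x\omega_x
   -\partial\bar\partial^*\partial^*\mathbb G_x^2\bar\partial\omega_x .
\]
Taking real parts, we obtain a smooth family of $(1,0)$-forms $\alpha_x$ with $\omega_x+\Sigma\alpha_x=\mathbb H_x\omega_x$.

On a compact K\"ahler manifold, a closed real $(1,1)$-form that is Aeppli cohomologous to a pluriclosed metric lies in a K\"ahler class. This is~\cite[Lemma~2.1]{St26}, which rests on~\cite{DP,LZ}. Thus $\mathbb H_{x_0}\omega_{x_0}+dd^cF>0$ for some real function $F$ on $M_{x_0}$. Extend $F$ and the family $\alpha_x$ smoothly. Then $\omega_0+\Sigma(\alpha+\frac12\partial F)$ is closed on the fibres near $M_{x_0}$, and it is positive on them by continuity.
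\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:extension}, it is enough to bound $m$ on $[0,t_*)$. Let $\hat g$ be the Hermitian tensor of the form in Lemma~\ref{lem:reference}, and set
\[
 \hat T_{ij\bar k}=\partial_i\hat g_{j\bar k}-\partial_j\hat g_{i\bar k},\qquad
 \hat\tau_i=g^{j\bar k}\hat T_{ij\bar k}.
\]
The form $\partial\hat\omega$ vanishes on the fibres. Locally it is therefore a sum of products of three fixed one-forms, one of which is pulled back from $X$. That factor has $g$-length at most $C(\tr\chi)^{1/2}$, and each of the others has length at most $C(\tr\omega_0)^{1/2}$. Hence \eqref{eq:bounds} gives
\begin{equation}\label{eq:source}
 |\hat\tau|\leq C\tr\omega_0 .
\end{equation}

\emph{A primitive and a potential.} Choose $\alpha_0$ with $g_0=\hat g+\Sigma\alpha_0$, and let $\dot\alpha=\partial\ell-\tau$. By \eqref{eq:flow2}, $g=\hat g-t\rho+\Sigma\alpha$. Let $f$ be the complex solution of $\Box f=2\ell-2\delta\alpha$ with $f|_{t=0}=0$, and put $\beta=\alpha-\frac12\partial f$ and $\varphi=\re f$. Then
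\begin{equation}\label{eq:reduction}
 g=\hat g-t\rho+dd^c\varphi+\Sigma\beta,\qquad
 \dot f=2\ell-2\delta\beta,\qquad
 \dot\beta=\partial\delta\beta-\tau .
\end{equation}
The first identity gives $T_{ij\bar k}=\hat T_{ij\bar k}+\partial_{\bar k}(\partial\beta)_{ij}$, and hence $\tau=\hat\tau+\Div\partial\beta$. It follows that
\begin{equation}\label{eq:betaf}
 \dot\beta=\LL\beta-\hat\tau,\qquad
 \Box\varphi=2\ell-n+\tr(\hat g-t\rho).
\end{equation}
In particular,
\[
 \Box(\varphi-tu)=2\phi-n+\tr\hat g\geq\tr\hat g-n .
\]
The form $\hat\omega$ is positive on $\ker dp=\ker\chi$, so $\hat\omega\geq c\,\omega_0-C\chi$ for some $c>0$. The maximum principle gives $\varphi-tu\geq cm-Cw-nt$. By \eqref{eq:bounds},
\begin{equation}\label{eq:mphi}
 m\leq C+C_1\varphi,\qquad C_1=1/c .
\end{equation}

\emph{Linear growth of the primitive.} Fix $t_1<t_*$ and write $\mu=\mu(t_1)$. Until the last step we work on $M\times[0,t_1]$, with constants independent of $t_1$. Let $b$ be the maximum of $|\beta|$ there. Equations \eqref{eq:bochner}, \eqref{eq:source} and \eqref{eq:betaf} give $\Box|\beta|^2\leq Cb\,\Box m$. Thus $b^2\leq C+Cb\mu$, and
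\begin{equation}\label{eq:beta}
 |\beta|\leq C\mu .
\end{equation}

\emph{The differential inequality.} Differentiate the second equation of \eqref{eq:betaf} in time. Using $2\dot\ell=\tr\dot g$ and \eqref{eq:reduction}, we find
\[
 \Box\dot\varphi=\tr\dot g-\tr\rho-\langle g-\Sigma\beta,\dot g\rangle
 =-\tr\rho+2\re\langle\nb\beta,\dot g\rangle .
\]
Hence $\Box(\dot\varphi-u)=2\re\langle\nb\beta,\dot g\rangle$. Together with Lemma~\ref{lem:ricci}, this shows that for each constant $\lambda$ the pair
\[
 y=v-\lambda\beta,\qquad k=\dot w+\lambda(\dot\varphi-u)
\]
satisfies \eqref{eq:pair} with $\sigma=\lambda\hat\tau$.

Let $A\geq1$ be a constant to be chosen, suppose that $\mu\geq A$, and take $\lambda=A/\mu\leq1$. In this step and the next, $C$ is independent of $A$. By \eqref{eq:bounds} and \eqref{eq:beta}, $|y|\leq CA$. Proposition~\ref{prop:square} and \eqref{eq:source} give
\[
 \Box\bigl(k+|y|^2\bigr)\leq C\lambda A\,\Box m .
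\]
The initial value of $k+|y|^2$ is bounded uniformly for $0<\lambda\leq1$, and $\lambda m\leq A$. The maximum principle yields $k\leq CA^2$, that is,
\begin{equation}\label{eq:harnack}
 \dot\varphi\leq u+\frac{\mu}{A}\bigl(CA^2-\dot w\bigr).
\end{equation}

\emph{Absorption on a short interval.} Fix $r<t_*$. Integrate \eqref{eq:harnack} at a fixed point from $r$ to $t\in[r,t_1]$. Since $u$ and $w$ are bounded,
\[
 \varphi(\cdot,t)\leq\varphi(\cdot,r)+C+C\mu\Bigl(A(t_*-r)+\frac1A\Bigr).
\]
The solution is smooth on $M\times[0,r]$. Hence \eqref{eq:mphi} gives
\[
 \mu\leq C_r+C_2\,\mu\Bigl(A(t_*-r)+\frac1A\Bigr),
\]
where $C_2$ is independent of $A$, $r$ and $t_1$, and $C_r$ is independent of $t_1$. Choose $A\geq\max\{1,4C_2\}$, and then choose $r$ with $C_2A(t_*-r)\leq\frac14$. We conclude that $\mu(t_1)\leq\max\{A,2C_r\}$ for every $t_1<t_*$. Thus $m$ is bounded and the solution extends.
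\end{proof}

\begin{corollary}\label{cor:bundles}
Let $p\colon M\to X$ be a holomorphic principal torus bundle over a compact K\"ahler manifold. Suppose that $-c_1(X)+\ker\bigl(p^*\colon H^2(X,\mathbb R)\to H^2(M,\mathbb R)\bigr)$ contains a K\"ahler class. Then every pluriclosed flow on $M$ is immortal. This applies if $K_X$ is ample, or if some K\"ahler form on $X$ has exact pullback.
\end{corollary}

\begin{proof}
The vertical tangent bundle is trivial, so $c_1(M)=p^*c_1(X)$. Hence \eqref{eq:H} holds and Theorem~\ref{thm:A} applies. In the last case, add a large multiple of the given K\"ahler class to $-c_1(X)$.
\end{proof}

Bundles satisfying the last condition are called convex by Verbitsky~\cite{Ve}.

\begin{remark}\label{rem:examples}
Non-K\"ahler pluriclosed examples exist over every projective surface $X$ of Picard number at least two; compare~\cite{GGP}. Choose an integral K\"ahler form $F_1$ and a closed integral $(1,1)$-form $F_2$ with $\int_XF_2^2<0$. Choose $s>0$ with $\int_X(F_1^2+s^2F_2^2)=0$. On the two-torus bundle with connection forms satisfying $d\theta_i=p^*F_i$, declare $\theta=\theta_1+\ii s\theta_2$ to have type $(1,0)$. Then $dd^c(\ii\theta\wedge\bar\theta)=-p^*(F_1^2+s^2F_2^2)$. Solve $dd^cF\wedge F_1=F_1^2+s^2F_2^2$ on $X$. For large $A$ the form $\ii\theta\wedge\bar\theta+p^*((F+A)F_1)$ is a pluriclosed metric. Since $p^*F_1$ is exact, $M$ is not K\"ahler and Corollary~\ref{cor:bundles} applies.

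Theorem~\ref{thm:A} also applies to the product of any such $M$ with a K\"ahler Calabi--Yau manifold $Y$, for initial metrics that need not be products. Another example is the quotient of $(\mathbb C^2\setminus\{0\})\times Y$ by $(z,y)\mapsto(2z,\gamma y)$, where $\gamma$ is a holomorphic isometry of a Ricci-flat K\"ahler metric on $Y$. It is pluriclosed, has $c_1=0$, and fibres over $\mathbb P^1$ with K\"ahler fibres. The pullback of the Fubini--Study form is exact.
\end{remark}

\section{A Hardy inequality and finite-time singularities}\label{sec:hardy}

We return to an arbitrary map $p$ satisfying \eqref{eq:H}. The bounded primitive $a$ of \eqref{eq:a} lets us compare the metric with its earlier values. For a smooth probability measure $\nu=e^{-\psi}dV_{g_s}$ put
\[
 I(\nu,s)=\int_M|\partial\psi-\tau|_{g_s}^2\,d\nu ,
\]
where $\tau$ is taken at time $s$.

\begin{proposition}\label{prop:hardy}
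For $0\leq r\leq s<t_*$,
\begin{equation}\label{eq:hardy}
 \int_M\tr_{g_s}g_r\,d\nu\leq2n+C(s-r)^2I(\nu,s).
\end{equation}
\end{proposition}

\begin{proof}
Fix $s$ and $\nu$, and denote the left-hand side by $E(r)$. By \eqref{eq:a}, the inequality $\chi\geq0$, and \eqref{eq:parts} for the metric $g_s$,
\[
 E'(r)\geq2\re\int_M\langle a_r,\partial\psi-\tau\rangle_{g_s}\,d\nu .
\]
We have $|a_r|_{g_s}^2\leq|a_r|_{g_r}^2\tr_{g_s}g_r\leq C\tr_{g_s}g_r$. The Cauchy--Schwarz inequality gives $(\sqrt E\,)'\geq-C\sqrt{I(\nu,s)}$. Integrate from $r$ to $s$ and use $E(s)=n$.
\end{proof}

We apply \eqref{eq:hardy} along the conjugate heat flow. A smooth positive probability measure $\nu_t$ at time $t$ determines smooth positive probability measures $\nu_s=e^{-\psi_s}dV_{g_s}$, for $0\leq s\leq t$, by the requirement
\[
 \frac d{ds}\int_MF\,d\nu_s=\int_M\Box F\,d\nu_s
\]
for all smooth functions $F$ on spacetime.

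\begin{lemma}\label{lem:entropy}
For every $t_1<t_*$ there are $t\leq t_1$ and a measure $\nu_t$ such that
\begin{equation}\label{eq:entropy}
 \int_Mm(\cdot,t)\,d\nu_t\geq\frac{\mu(t_1)-2}2,\qquad
 \int_0^tI(\nu_s,s)\,ds\leq C\log\Lambda(t_1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of the terminal measure.} Write $\Lambda=\Lambda(t_1)$. On $M\times[0,t_1]$ we have $\tr\omega_0\leq K:=n\Lambda^{2n-1}$. Lemma~\ref{lem:bochner} applied to $\partial m$, and \eqref{eq:schwarz} applied to the identity map, give
\[
 \Box|\partial m|^2\leq|\partial\tr\omega_0|^2+|\partial m|^2,\qquad
 \Box\tr\omega_0\leq-K^{-1}|\partial\tr\omega_0|^2+CK^2 .
\]
The maximum principle for $|\partial m|^2+K\tr\omega_0$ shows that $|\partial m|^2\leq CK^3$. Hence $|\partial m|_{g_0}\leq C\Lambda^{3n}$.

Let $(x,t)$ be a maximum point of $m$ on $M\times[0,t_1]$. Then $m(\cdot,t)\geq\mu(t_1)-2$ on a $g_0$-ball about $x$ of radius $c\Lambda^{-3n}$. Choose $\nu_t=\kappa\,dV_{g_0}$ smooth and positive, with at least half of its mass in this ball and with $\log\kappa\leq C\log\Lambda$. Since $m\geq0$, the first estimate follows.

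\emph{The entropy identity.} Write $I=I(\nu_s,s)$. Conservation of total mass, followed by \eqref{eq:a} and \eqref{eq:parts}, gives
\[
 \int_M\dot\psi\,d\nu_s=\int_M\tr\dot g\,d\nu_s
 =\int_M\bigl(\tr\chi+2\re\langle a,\partial\psi-\tau\rangle\bigr)d\nu_s .
\]
Applying \eqref{eq:parts} to $\partial\psi$ and to $\tau$, and using \eqref{eq:traces}, we obtain
\[
 \int_M\Delta\psi\,d\nu_s=I+\re\int_M\delta\tau\,d\nu_s=I-\int_M\Box\phi\,d\nu_s .
\]
Therefore \eqref{eq:bounds} yields
\begin{equation}\label{eq:entropyflow}
 \frac d{ds}\int_M(\phi-\psi)\,d\nu_s
 =I-\int_M\bigl(\tr\chi+2\re\langle a,\partial\psi-\tau\rangle\bigr)d\nu_s\geq\tfrac12I-C .
\end{equation}
At $s=0$ we have $\phi=0$, and Jensen's inequality gives $-\int_M\psi\,d\nu_0\geq-\log\Vol(g_0)$. At $s=t$ we have $e^{-\psi}=\kappa e^{-2\ell}$, so
\[
 \phi-\psi=\log\kappa-\phi-u\leq C\log\Lambda .
\]
Integration of \eqref{eq:entropyflow} proves the second estimate.
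\end{proof}

With $t$ and $\nu_s$ as in Lemma~\ref{lem:entropy}, define the positive current
\begin{equation}\label{eq:current}
 \Theta_{t_1}(\eta)=\int_MU(\eta)(\cdot,t)\,d\nu_t=\int_0^t\!\int_M\tr_{g_s}\eta\,d\nu_s\,ds .
\end{equation}
Fix $r<t_*$. The times $s\leq r$ contribute at most a constant $C_r$ to $\Theta_{t_1}(\omega_r)$, and Proposition~\ref{prop:hardy} applies to the others. Thus
\begin{equation}\label{eq:mass}
 \Theta_{t_1}(\omega_0)\geq\frac{\mu(t_1)-2}2,\qquad
 \Theta_{t_1}(\omega_r)\leq C_r+C(t_*-r)^2\log\Lambda(t_1),
\end{equation}
with $C$ independent of $r$. Taking $r=0$ gives the following converse to \eqref{eq:Lambda}:
\begin{equation}\label{eq:converse}
 \mu\leq C\log\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The limit current.} By Proposition~\ref{prop:extension}, $\mu(t_1)\to\infty$ as $t_1\to t_*$. The positive currents $\Theta_{t_1}/\Theta_{t_1}(\omega_0)$ have mass one, so a subsequence converges to a positive current $\Theta$ with $\Theta(\omega_0)=1$. By Proposition~\ref{prop:bounds}, $\Theta_{t_1}(\eta)$ is bounded when $\eta=\chi$ and when $\eta$ is $d$-exact. Hence $\Theta$ vanishes on these forms, and in particular it is pluriharmonic. Equations \eqref{eq:Lambda} and \eqref{eq:mass} give \eqref{eq:vanishing}.

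By \eqref{eq:a}, $\omega_r=\omega_0+r\chi+\Sigma\int_0^ra_s\,ds$. If $\Theta$ were closed, we would have $\Theta(\omega_r)=1$ for all $r$. This contradicts \eqref{eq:vanishing}.

\emph{Passage to a fibre.} Represent $\Theta$ by a positive measure and a measurable field of semipositive Hermitian bivectors. Since $\Theta(\chi)=0$, these bivectors take values in $\ker dp$ almost everywhere. For smooth real functions $F$ on $M$ and $F'$ on $X$, it follows that
\[
 \Theta\bigl(p^*F'\,dd^cF\bigr)=\Theta\bigl(dd^c(F\,p^*F')\bigr)=0 .
\]
Disintegrate the measure over $X$. This writes $\Theta$ as an integral of positive currents $\Theta_x$ supported on the fibres $p^{-1}(x)$. Applying the last identity to a countable dense set of functions $F$ shows that almost every $\Theta_x$ is pluriharmonic. They cannot almost all be closed, because $\Theta$ is not closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
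\emph{Fibres of dimension at most one.} A positive pluriharmonic current of bidimension $(1,1)$ supported on a compact analytic set of dimension at most one is a nonnegative combination of its irreducible curves. This is the support theorem of Bassanelli~\cite{Ba}. Such a current is closed, so Theorem~\ref{thm:B} excludes a finite maximal time.

\emph{The curvature condition.} We may take $\omega_1=\omega_0$. Given $\varepsilon>0$, choose $h$ and $\vartheta$ as in the statement. Both $h$ and its dual $h^*$ have curvature at least $-\vartheta\otimes\id$. Split the extension $\QQ$ smoothly, and use the metric $sh^*$ on the subbundle and $h$ on the quotient. As $s\to0$, its curvature differs from that of the direct sum by a term whose norm tends to zero; compare~\cite{DPS}. For small $s$ the curvature is therefore at least $-(\vartheta+\varepsilon\omega_0)\otimes\id$.

By Proposition~\ref{prop:bounds}, $U(A\chi+\eta)$ is bounded. Proposition~\ref{prop:extension} then gives $\log\Lambda\leq C_\varepsilon+2\varepsilon\mu$. The constant in \eqref{eq:converse} does not depend on $\varepsilon$. For small $\varepsilon$ the two inequalities bound $\mu$ on $[0,t_*)$, and the solution extends.
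\end{proof}

\end{document}
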